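\documentclass[11pt,twocolumn,reprint,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}
\allowdisplaybreaks[4]
\newcommand{\nn}{\nonumber}
\newcommand{\wt}{\widetilde}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact Bogomol'nyi bound and ground states of non-Abelian vortices in $SO(3)$ gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a Bogomol'nyi bound for vortices whose charges lie in a finite non-Abelian group. Consider an $SO(3)$ gauge theory with coupling $e$, gauge boson mass $m_G$ and Higgs fields of highest spin $j$, Higgsed to a finite subgroup. Under an explicit condition on the potential, every vortex configuration has tension $T\ge m_G^2\Theta/(2je^2)$, where $\Theta$ is the rotation angle of its $SU(2)$-valued charge. No ansatz is assumed. In the spin-3 model of $SO(3)\to A_4$ with equal Higgs and gauge boson masses, the bound is saturated in five of the six nontrivial topological sectors. We prove that the ground states of these sectors are precisely the order-three multi-vortices with winding number $|M|\le3$, which strengthens their known linear stability to global minimality. In the remaining sector, the lowest tension lies between $2/3$ and $8/9$ of that of the order-two vortex. We also construct renormalizable models that saturate the bound for the octahedral group $S_4$ and for every dihedral group.
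\end{abstract}

\maketitle

\section{Introduction and summary}

Vortices are among the few nonlinear objects in gauge theory whose energy can be found exactly. In the critically coupled Abelian-Higgs model, the tension of any configuration is bounded below by a multiple of its winding number~\cite{Bogomolny}, and all configurations attaining the bound are known~\cite{Taubes,JT}. The argument for these Bogomol'nyi--Prasad--Sommerfield (BPS) vortices uses the fact that the charge is the integral of a local density. When a simple gauge group is Higgsed to a finite subgroup, the charges instead form a finite group, which is in general non-Abelian~\cite{Mermin,Bais,Alford}. Such a charge has finite order, so no real-valued density can integrate to it.

Abe, Higaki, Murakami, Nitta and Yokokura recently constructed vortices of this kind in an $SO(3)$ gauge theory Higgsed to the tetrahedral group $A_4$~\cite{A1}. They found an order-two family and an order-three family, with winding numbers $N$ and $M$. When all masses are equal, each ansatz reduces to the critical Abelian-Higgs model. They called the solutions BPS-like, since the resulting bound holds only within the ansatz and no relation between tension and topological charge was expected. At this mass point, they later proved that the order-three family is linearly stable and that the $N=1$ vortex is unstable~\cite{A2}. Their gradient-flow simulations show the latter splitting into two order-three vortices, and show a vortex molecule at other mass ratios~\cite{A3}. These results concern particular solutions and their perturbations. They leave open whether a given sector contains lighter configurations with a different core.

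First-order equations are also known for $\mathbb Z_k$ strings. In refs.~\cite{CLS,Schaposnik}, the energy is bounded by an integer-valued flux, which is not itself the topological charge. In ref.~\cite{Kneipp}, the first-order equations agree with the field equations in the limit of a vanishing mass parameter. Ungauged vortices with non-Abelian charges have been studied variationally in refs.~\cite{MRV,GKMS}. We are not aware of a sharp bound on the tension throughout a topological sector of a gauge theory with a finite non-Abelian fundamental group.

In this article, we prove such a bound. The charge of a vortex is a conjugacy class of a finite subgroup of $SU(2)$, and so has a rotation angle $\Theta\in[0,2\pi]$. Let $j$ be the highest spin among the Higgs fields, and let $\mathsf m^2(\phi)$ be the field-dependent mass-squared matrix of the gauge bosons. We show that
\begin{align}
 V(\phi)\ge\frac{\|m_G^2-\mathsf m^2(\phi)\|^2}{8j^2e^2}
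 \quad\Longrightarrow\quad
 T\ge\frac{m_G^2}{2je^2}\,\Theta ,
 \label{eq:main}
\end{align}
where $\|\cdot\|$ is the operator norm. The idea is to shift the gauge field by the Higgs current. The shift leaves the holonomy at infinity unchanged, and the energy density dominates the norm of the shifted field strength. The integral of this norm is at least $\Theta$ by a known non-Abelian form of Stokes' inequality~\cite{CVS}.

The $A_4$ model of ref.~\cite{A1} satisfies the condition in \eqref{eq:main} at the equal-mass point. We thereby obtain the exact ground-state tension
\begin{align}
 T=\frac23v^2\,\Theta
 \label{eq:masscharge}
\end{align}
in five of its six nontrivial sectors, where $v$ is the Higgs expectation value. We also determine all ground states of these sectors. They are the order-three multi-vortices with $|M|\le3$ and arbitrary positions. Thus these vortices do obey a mass-charge relation. In the sixth sector we obtain upper and lower bounds, but not the exact value. The results are collected in TABLE~\ref{tab:result}.

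Finally, ref.~\cite{A1} asked whether BPS-like behavior occurs for other finite subgroups. We give renormalizable potentials for which \eqref{eq:main} is saturated for every finite non-Abelian subgroup of $SO(3)$ except the icosahedral group.

The plan of the article is the following. Section~\ref{sec:model} fixes the setting, and section~\ref{sec:bound} derives the bound. The ground states of the $A_4$ theory are found in section~\ref{sec:A4}. Section~\ref{sec:other} treats the octahedral and dihedral groups, and section~\ref{sec:discussion} describes what remains open. Appendices~\ref{app:spin3} and~\ref{app:spin4} contain the algebra of the spin-3 and spin-4 potentials.

\section{Model}\label{sec:model}

Our starting point is the Lagrangian
\begin{align}
 \mathcal L=-\frac1{4e^2}G^a_{\mu\nu}G^{a\mu\nu}
 -\frac12\langle\nabla_\mu\phi,\nabla^\mu\phi\rangle-V(\phi).
\end{align}
The Higgs field lies in a real orthogonal representation of $SO(3)$, possibly reducible, with spins $1\le l\le j$. As in ref.~\cite{A1}, the generators $X_a$ are antisymmetric and
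\begin{align}
 [X_a,X_b]=-\varepsilon^{abc}X_c,\qquad
 \nabla_\mu=\partial_\mu+W_\mu^aX_a .
\end{align}
On adjoint fields, $\nabla_\mu=\partial_\mu-W_\mu\times{}$. The potential is a non-negative invariant polynomial. We assume that its zero set is a single orbit $\mathcal M\simeq SO(3)/\Gamma$, with $\Gamma$ finite.

We measure $\phi$ in units of a scale $v$, $W_\mu$ in units of $ev$, and lengths in units of $1/(ev)$. A static, straight string then has tension $T=\pi v^2E$, where
\begin{align}
 E&=\frac1{2\pi}\int_{\mathbb R^2}\mathcal E\,d^2x,\qquad
 \mathcal E=|B|^2+|\nabla\phi|^2+U,\\
 B&=\partial_1W_2-\partial_2W_1-W_1\times W_2 .
\end{align}
Here $|\nabla\phi|^2=|\nabla_1\phi|^2+|\nabla_2\phi|^2$ and $U=2V/(e^2v^4)$. The gauge field equations are
\begin{align}
 \nabla_1B=J_2,\quad \nabla_2B=-J_1,\quad
 J_i^a:=\langle X_a\phi,\nabla_i\phi\rangle .
 \label{eq:YM}
\end{align}

By a \emph{configuration} we mean any smooth pair $(W,\phi)$ on $\mathbb R^2$ such that $E<\infty$ and the distance from $\phi(x)$ to $\mathcal M$ tends to zero as $|x|\to\infty$. On a large circle, $\phi$ defines a free homotopy class of loops in $\mathcal M$. This is a conjugacy class of $\pi_1(\mathcal M)=\wt\Gamma$, the preimage of $\Gamma$ in $SU(2)$, and we call it the sector of the configuration. For $g\in SU(2)$ we define
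\begin{align}
 \trace g=2\cos\frac{\Theta(g)}2,\qquad 0\le\Theta(g)\le2\pi .
\end{align}
The angle $\Theta(g)$ is the distance from $1$ to $g$ in the bi-invariant metric in which the generators are orthonormal. It is constant on each sector.

The gauge boson mass-squared matrix is $\mathsf m^2=e^2v^2S$, with $S$ given below. For a constant $\sigma>0$, we also introduce its deviation $\Lambda$ from $\sigma$:
\begin{align}
 S_{ab}(\phi):=\langle X_a\phi,X_b\phi\rangle,\qquad
 \Lambda:=1-\frac S\sigma .
\end{align}
We write $\Lambda=\tau\,1+\Lambda_0$, with $\Lambda_0$ traceless and $|\Lambda_0|^2=\trace\Lambda_0^2$. The eigenvalues of $\Lambda_0$ sum to zero, so
\begin{align}
 \|\Lambda\|\le|\tau|+\sqrt{2/3}\,|\Lambda_0| .
 \label{eq:norm}
\end{align}

The $A_4$ model has a single spin-3 field and the potential $V=\lambda(|\phi|^2-v^2)^2+\gamma Q(\phi)$, where $Q$ is a quartic invariant recalled in Appendix~\ref{app:spin3}. Its gauge bosons have mass $m_G=2ev$, and its two Higgs masses $m_\pm$ are fixed by~\cite{A1}
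\begin{align}
 \kappa:=\frac{m_+}{m_G}=\frac{\sqrt{2\lambda}}e,\qquad
 \eta:=\frac{m_+}{m_-}=\sqrt{\frac{45\lambda}{4\gamma}} .
\end{align}
We show in Appendix~\ref{app:spin3} that this potential depends on $\phi$ only through $S$. With $\sigma=4$,
\begin{align}
 U=\kappa^2\tau^2+\frac{8\kappa^2}{15\eta^2}|\Lambda_0|^2 .
 \label{eq:UA4}
\end{align}

\section{Bogomol'nyi bound}\label{sec:bound}

Suppose that there are constants $\sigma>0$ and $0<s\le1$ such that, for all $\phi$,
\begin{align}
 U(\phi)\ge s^2\Bigl(\frac\sigma{2j}\Bigr)^2\|\Lambda(\phi)\|^2 .
 \label{eq:hyp}
\end{align}
We prove in this section that every configuration then satisfies
\begin{align}
 E\ge\frac{s\,\sigma}{2\pi j}\,\Theta .
 \label{eq:bound}
\end{align}
Condition \eqref{eq:hyp} forces $S=\sigma$ on $\mathcal M$, so that $m_G^2=\sigma e^2v^2$. The case $s=1$ is therefore Eq.~\eqref{eq:main}.

\subsection{Shifted gauge field}

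Since $J_i$ transforms in the adjoint representation,
\begin{align}
 \wt W_i:=W_i-\frac1\sigma J_i
\end{align}
is again a gauge field. Its Abelian counterpart gives the familiar gauge-invariant vorticity of Ginzburg--Landau theory~\cite{SS}. Its field strength is
\begin{align}
 \wt B=B-\frac1\sigma(\nabla_1J_2-\nabla_2J_1)-\frac1{\sigma^2}J_1\times J_2 .
\end{align}
Using $[\nabla_1,\nabla_2]=B^bX_b$, we find
\begin{align}
 (\nabla_1J_2-\nabla_2J_1)^a=2\langle X_a\nabla_1\phi,\nabla_2\phi\rangle+(SB)^a ,
\end{align}
and hence
\begin{align}
 \sigma\wt B^a=\sigma(\Lambda B)^a-2\langle X_a\nabla_1\phi,\nabla_2\phi\rangle
 -\frac{(J_1\times J_2)^a}\sigma .
 \label{eq:Btilde}
\end{align}
The last term has no Abelian analogue. We must control it without losing the sharp constant.

\subsection{Pointwise inequality}

Fix a point of the plane and a unit vector $n\in\mathbb R^3$, and rotate the internal axes so that $n=(0,0,1)$. We complexify the representation and extend $\langle\cdot,\cdot\rangle$ to a Hermitian product, antilinear in the first entry. The operators $L_a=-iX_a$ are the usual angular momenta. We put $L_\pm=L_1\pm iL_2$ and call the eigenvalues of $L_3$ weights. Let
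\begin{align}
 u:=\nabla_1\phi+i\nabla_2\phi,\qquad c^a:=J_1^a+iJ_2^a .
\end{align}
Then $|u|^2=|\nabla\phi|^2$ and $\langle L_\pm\phi,u\rangle=i(c^1\mp ic^2)$. Since $(J_1\times J_2)^3=\operatorname{Im}(\bar c^1c^2)$, we have
\begin{align}
 -2\langle X_3\nabla_1\phi,\nabla_2\phi\rangle&=\langle u,L_3u\rangle,\\
 4(J_1\times J_2)^3&=|\langle L_+\phi,u\rangle|^2-|\langle L_-\phi,u\rangle|^2 .
\end{align}
Equation \eqref{eq:Btilde} becomes
\begin{align}
 \sigma\,n\cdot\wt B=\sigma B\cdot\Lambda n+j|\nabla\phi|^2-\Delta ,
 \label{eq:identity}
\end{align}
where
\begin{align}
 \Delta:=\langle u,(j-L_3)u\rangle
 +\frac{|\langle L_+\phi,u\rangle|^2-|\langle L_-\phi,u\rangle|^2}{4\sigma}.
\end{align}

The first term of $\Delta$ is non-negative and vanishes only when $u$ has weight $j$. The vector $L_-\phi$ has no component of that weight, which allows the first term to absorb the negative one. Let $\phi_{lm}$ and $u_{lm}$ be the components of weight $m$, with $l$ running over the irreducible summands. Then
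\begin{align}
 \langle L_-\phi,u\rangle=\sum_{l,m}\sqrt{(l+m)(l-m+1)}\;\bar\phi_{lm}u_{l,m-1}.
\end{align}
The Cauchy--Schwarz inequality and $l\le j$ give
\begin{align}
 |\langle L_-\phi,u\rangle|^2\le
 \Bigl[\sum_{l,m}(l+m)|\phi_{lm}|^2\Bigr]\langle u,(j-L_3)u\rangle .
\end{align}
Because $\phi$ is real, $\sum m|\phi_{lm}|^2=-i\langle\phi,X_3\phi\rangle=0$. Moreover, $l\le l(l+1)/2$ and $\trace S=\sum l(l+1)|\phi_{lm}|^2$. The bracket is therefore at most $\frac12\trace S$.

Now consider the compact, convex, invariant set
\begin{align}
 \mathcal K:=\{\phi:\ |k^aX_a\phi|^2\le2\sigma\text{ for all unit }k\in\mathbb R^3\}.
\end{align}
It contains $\mathcal M$ in its interior. On $\mathcal K$ we have $0\le S\le2\sigma$, so $\|\Lambda\|\le1$ and $\trace S\le6\sigma$. Thus, for $\phi\in\mathcal K$,
\begin{align}
 \Delta\ge\frac14\langle u,(j-L_3)u\rangle+\frac{|\langle L_+\phi,u\rangle|^2}{4\sigma}\ge0 .
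 \label{eq:Delta}
\end{align}
Choosing $n$ along $\wt B$ in \eqref{eq:identity}, we obtain
\begin{align}
 \sigma|\wt B|\le\sigma\|\Lambda\|\,|B|+j|\nabla\phi|^2\qquad(\phi\in\mathcal K).
 \label{eq:point1}
\end{align}
On the other hand, \eqref{eq:hyp} and $2|B|\sqrt U\le|B|^2+U$ give, for every $\phi$,
\begin{align}
 \sigma\|\Lambda\|\,|B|+j|\nabla\phi|^2\le\frac js\,\mathcal E .
 \label{eq:point2}
\end{align}

We next remove the restriction $\phi\in\mathcal K$. The nearest-point projection onto $\mathcal K$ is equivariant and does not increase distances. Convolve it with a smooth radial probability density supported in a ball of small radius $\delta$, and call the result $\Pi_\delta$. This map is smooth, keeps both properties, and takes values in $\mathcal K$ by convexity. The field $\psi:=\Pi_\delta(\phi)$ therefore satisfies $|\nabla\psi|\le|\nabla\phi|$.

If the $\delta$-ball around $\phi$ lies in $\mathcal K$, then $\psi=\phi$. Otherwise $|k^aX_a\phi|\ge\sqrt{2\sigma}-j\delta$ for some unit vector $k$, so that
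\begin{align}
 \|\Lambda(\phi)\|\ge c_\delta:=\frac{(\sqrt{2\sigma}-j\delta)^2}\sigma-1 .
\end{align}
Here $0<c_\delta<1$, and $c_\delta\to1$ as $\delta\to0$. In both cases $c_\delta\|\Lambda(\psi)\|\le\|\Lambda(\phi)\|$. Let $\wt W_\delta$ be the shifted gauge field of the pair $(W,\psi)$, and $\wt B_\delta$ its field strength. Applying \eqref{eq:point1} to $(W,\psi)$ and \eqref{eq:point2} to $(W,\phi)$, we conclude that
\begin{align}
 c_\delta\,\sigma|\wt B_\delta|\le\frac js\,\mathcal E
 \label{eq:point3}
\end{align}
on the whole plane. Outside a fixed large disc, $\wt W_\delta=\wt W$ for all small $\delta$.

\subsection{Holonomy}

Let $h(R)\in SU(2)$ be the holonomy of $\wt W_\delta$ around the circle of radius $R$. It obeys~\cite{CVS}
\begin{align}
 \Theta(h(R))\le\int_{|x|\le R}|\wt B_\delta|\,d^2x .
 \label{eq:stokes}
\end{align}
We recall the reason. In the radial gauge, the angular component of $\wt W_\delta$ has radial derivative $R\wt B_\delta$. Differentiating the path-ordered exponential gives
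\begin{align}
 h^{-1}\frac{dh}{dR}=-\int_0^{2\pi}h_\theta^{-1}\wt B_\delta\,h_\theta\,R\,d\theta ,
\end{align}
where $h_\theta$ is the parallel transport from angle $0$ to $\theta$. The path $h(R)$ starts at $1$, and its length is at most the right-hand side of \eqref{eq:stokes}.

It remains to relate $h(R)$ to the sector. Since $E$ is finite, there are radii $R_k\to\infty$ with $R_k\oint\mathcal E\,d\ell\to0$. On these circles, the Cauchy--Schwarz inequality gives
\begin{align}
 \oint|\nabla\phi|\,d\ell\to0 .
 \label{eq:circle}
\end{align}
Let $g_k(\theta)\in SU(2)$ be the parallel transport of the original field $W$ along the $k$-th circle. After a constant rotation, the value of $\phi$ at $\theta=0$ tends to a fixed vacuum $\phi_*$. By \eqref{eq:circle}, $\phi(R_k,\theta)-g_k(\theta)\phi_*$ tends to zero uniformly in $\theta$. In particular, the distance from $g_k(2\pi)$ to some $\gamma_k\in\wt\Gamma$ tends to zero. Extend the path $g_k$ to $\gamma_k$ by a short arc. Acting on $\phi_*$, it gives a loop in $\mathcal M$ that is uniformly close to the loop of $\phi$, and hence homotopic to it. Thus $\gamma_k$ lies in the sector of the configuration for large $k$.

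On the same circles, $|\wt W_\delta-W|\le\text{const}\times|\nabla\phi|$. By \eqref{eq:circle}, the distance between $h(R_k)$ and $g_k(2\pi)$ tends to zero as well. Therefore $\Theta(h(R_k))\to\Theta$, and
\begin{align}
 \int_{\mathbb R^2}|\wt B_\delta|\,d^2x\ge\Theta .
 \label{eq:flux}
\end{align}
Combining \eqref{eq:point3} with \eqref{eq:flux} and letting $\delta\to0$ proves \eqref{eq:bound}.

\section{Ground states of the $A_4$ theory}\label{sec:A4}

We now take $j=3$ and $\sigma=4$. Equations \eqref{eq:norm} and \eqref{eq:UA4} and the Cauchy--Schwarz inequality give
\begin{align}
 \|\Lambda\|^2\le\frac{4+5\eta^2}{4\kappa^2}\,U .
 \label{eq:CS}
\end{align}
Hence, for all couplings and all configurations,
\begin{align}
 E\ge\frac{2\Theta}{3\pi}\,\min\Bigl\{1,\frac{3\kappa}{\sqrt{4+5\eta^2}}\Bigr\}.
 \label{eq:A4bound}
\end{align}
In the rest of this section we set $\kappa=\eta=1$, where the bound reads $E\ge2\Theta/(3\pi)$. We establish the entries of TABLE~\ref{tab:result}, keeping $j$ and $\sigma$ explicit for use in section~\ref{sec:other}.

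\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
sector & $\Theta$ & $\inf E$ & ground states\\ \hline
$D_0=[1]$ & $0$ & $0$ & vacuum\\
$D_2=[\wt r_3]$ & $2\pi/3$ & $4/9$ & $M=1$\\
$D_3=[\wt r_3^{\,-1}]$ & $2\pi/3$ & $4/9$ & $M=-1$\\
$D_4=[\wt r_3^{\,2}]$ & $4\pi/3$ & $8/9$ & $M=2$\\
$D_5=[\wt r_3^{\,-2}]$ & $4\pi/3$ & $8/9$ & $M=-2$\\
$D_1=[-1]$ & $2\pi$ & $4/3$ & $M=\pm3$\\ \hline
$D_6=[\wt r_2]$ & $\pi$ & in $[2/3,\,8/9]$ & not determined
\end{tabular}
\caption{Lowest tension $T=\pi v^2E$ in each sector of the $A_4$ theory at $\kappa=\eta=1$. The classes of $\wt A_4$ are named as in ref.~\cite{A1}, with $\wt r_2$ and $\wt r_3$ the charges of the $N=1$ and $M=1$ vortices. The last column lists all minimizers, each with $|M|$ freely chosen centers.}
\label{tab:result}
\end{table}

\subsection{Saturating solutions}

Let $\xi$ be a vector of weight $j$ with $|\xi|^2=2$. The order-three ansatz of refs.~\cite{A1,A2}, without axial symmetry, can be written as
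\begin{align}
 W_i=-\frac1j(0,0,A_i),\qquad
 \phi=\phi_0+\frac{\sqrt\sigma}j\re(a\,\xi).
 \label{eq:ansatz}
\end{align}
Here $a(x)$ is complex and $\phi_0$ is a constant vector of weight zero. In the $A_4$ model $\phi_0=(\sqrt5/3)f_0$, where $f_0$ is the unit zonal harmonic. On this ansatz,
\begin{align}
 \Lambda&=(1-|a|^2)\operatorname{diag}\Bigl(\frac1{2j},\frac1{2j},1\Bigr),\label{eq:Lansatz}\\
 U&=\Bigl(\frac\sigma{2j}\Bigr)^2(1-|a|^2)^2 .\label{eq:Uansatz}
\end{align}
With $F=\partial_1A_2-\partial_2A_1$, the energy density is that of the critical Abelian-Higgs model,
\begin{align}
 \mathcal E=\frac\sigma{j^2}\Bigl[\frac{F^2}\sigma+|(\partial-iA)a|^2+\frac\sigma4(1-|a|^2)^2\Bigr].
\end{align}

We use the following standard results~\cite{Bogomolny,Taubes,JT}. A finite-energy pair $(A,a)$ with winding number $M$ has $E\ge\sigma|M|/j^2$. For any $|M|$ points of the plane, counted with multiplicity, exactly one pair up to gauge equivalence attains this value and has these zeros. It is smooth and approaches the vacuum exponentially, and there are no other cases of equality. We call the resulting fields \eqref{eq:ansatz} the embedded $M$-vortices.

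The charge of \eqref{eq:ansatz} is the $SU(2)$ rotation by $2\pi M/j$ about the third axis. Consequently
\begin{align}
 \Theta\le\frac{2\pi|M|}j,\quad\text{with equality iff }|M|\le j .
 \label{eq:ThetaM}
\end{align}
The embedded $M$-vortices with $|M|\le j$ therefore saturate \eqref{eq:bound} with $s=1$. They minimize the tension among \emph{all} $SO(3)$ configurations in their sectors. For $j=3$ this proves Eq.~\eqref{eq:masscharge} in the sectors $D_1,\dots,D_5$.

\subsection{Uniqueness}\label{sec:unique}

We next show that every configuration saturating the bound is gauge equivalent to an embedded $M$-vortex with $|M|\le j$. Besides \eqref{eq:hyp} and \eqref{eq:Uansatz}, the proof uses one property of the potential.

\smallskip
(P) \emph{If $U=(\sigma/2j)^2\|\Lambda\|^2>0$, then exactly one of the three eigenvalues of $\Lambda$ has modulus $\|\Lambda\|$. If in addition $\phi$ has only the weights $0,\pm j$ about the corresponding axis, then $\phi$ has the form \eqref{eq:ansatz} for a suitable orientation of that axis.}
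\smallskip

In the $A_4$ model, equality in \eqref{eq:norm} and \eqref{eq:CS} requires $\Lambda_0$ to have the eigenvalues $\frac54\tau(-\frac12,-\frac12,1)$. The eigenvalues of $\Lambda$ are then in the ratio $1:1:6$. If $\phi=b\phi_0+\frac23\re(a\xi)$, this ratio and Eq.~\eqref{eq:Lab} give $b^2=1$. Reversing the axis changes the sign of $b$, so (P) holds.

Let $(W,\phi)$ saturate the bound. If $\Theta=0$, it is a vacuum, so assume $\Theta>0$. As a minimizer, it solves the field equations. In local Coulomb gauges these form an elliptic system with polynomial nonlinearity, and so the fields are real analytic there~\cite{Uhlenbeck,Morrey}. The transition functions and the parallel transport along rays solve differential equations with analytic coefficients. Hence the fields are analytic on all of $\mathbb R^2$ in the radial gauge centered at any point.

By \eqref{eq:point3} and \eqref{eq:flux}, the function $j\mathcal E-c_\delta\sigma|\wt B_\delta|$ is non-negative and has integral at most $(1-c_\delta)\sigma\Theta$. Letting $\delta\to0$, we find $j\mathcal E=\sigma|\wt B|$ outside a large disc. Since $\mathcal E$ is analytic and not identically zero, this exterior region contains a small disc $\Omega$ on which $\mathcal E>0$. On $\Omega$ we choose a gauge in which $n=\wt B/|\wt B|=(0,0,1)$. Every inequality between \eqref{eq:identity} and \eqref{eq:point2} is then an equality:
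\begin{gather}
 B=\frac\sigma{2j}\Lambda n,\qquad
 |\Lambda n|=\|\Lambda\|=\frac{2j}\sigma\sqrt U,\label{eq:BPS1}\\
 L_3u=ju,\qquad\langle L_\pm\phi,u\rangle=0 .\label{eq:BPS2}
\end{gather}
The last condition says that $c^1=c^2=0$, so $J_i$ is parallel to $n$.

Suppose that $U$ vanished throughout $\Omega$. Then $B=0$, and $J_i=0$ by \eqref{eq:YM}. The vectors $\nabla_i\phi$ would be both tangent and orthogonal to $\mathcal M$, which gives $\mathcal E=0$, a contradiction. We may therefore shrink $\Omega$ so that $U>0$ on it.

By (P) and \eqref{eq:BPS1}, $n$ is the distinguished eigenvector of $\Lambda$, and $B=\beta n$ with $\beta\ne0$. The part of \eqref{eq:YM} orthogonal to $n$ reads $\beta\,W_i\times n=0$. Thus $W_i^1=W_i^2=0$, and $\nabla_i$ preserves weights. By \eqref{eq:BPS2}, $\nabla_i\phi$ contains only the weights $\pm j$. The components of $\phi$ of weight $|m|<j$ are therefore covariantly constant. Since $[\nabla_1,\nabla_2]=i\beta m$ on such a component, it vanishes if $m\ne0$, and it is constant if $m=0$. The second part of (P) now shows that, after a constant rotation, the fields have the form \eqref{eq:ansatz} on $\Omega$.

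Pass to the radial gauge centered in $\Omega$. On $\Omega$ this is a local rotation about the third axis, which preserves the form \eqref{eq:ansatz}. That form is an affine-linear condition on the fields, so by analyticity it holds on the whole plane. Finally,
\begin{align}
 \frac{\sigma\Theta}{2\pi j}=E\ge\frac{\sigma|M|}{j^2}\ge\frac{\sigma\Theta}{2\pi j}
\end{align}
shows that $(W,\phi)$ is an embedded $M$-vortex, with $|M|\le j$ by \eqref{eq:ThetaM}. This completes the proof.

The space of ground states is thus $\mathbb C$ in each of $D_2$ and $D_3$, and $\operatorname{Sym}^2\mathbb C$ in each of $D_4$ and $D_5$. In $D_1$ it consists of two copies of $\operatorname{Sym}^3\mathbb C$. The two copies are gauge inequivalent, because the cubic polynomial $\phi$ evaluated on the vector $B$ has opposite signs for $M=3$ and $M=-3$. In particular, at equal masses the sectors $D_4$, $D_5$ and $D_1$ contain no vortex molecule lighter than its separated order-three constituents.

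\subsection{The order-two sector}

In $D_6$ we have $\Theta=\pi$, and so $E\ge2/3$. No configuration attains this value, since no embedded $M$-vortex has $\Theta=\pi$.

For an upper bound we use the fusion channel $D_6\subset D_2D_3$ seen in ref.~\cite{A3}. In terms of unit quaternions, $g_\pm=(1+\mathbf i+\mathbf j\pm\mathbf k)/2\in\wt A_4$ both have $\Theta=2\pi/3$, whereas $g_+g_-$ has $\Theta=\pi$. A vortex with $|M|=1$ can be modified at arbitrarily small cost so that $\phi\in\mathcal M$ and $\nabla\phi=0$ outside a large disc. Place two such discs side by side, in the classes of $g_\pm$. Extend $\phi$ to their complement as a smooth map into $\mathcal M$ whose based boundary loops are $g_+$ and $g_-$. On the complement define $W$ by $\nabla\phi=0$. This forces $B=0$, so the complement carries no energy. Therefore
\begin{align}
 \frac23\le\inf_{D_6}E\le\frac89 .
 \label{eq:D6}
\end{align}
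For comparison, the order-two vortex with $N=1$ has $E=1$~\cite{A1}.

\section{Octahedral and dihedral vortices}\label{sec:other}

We now give renormalizable potentials for other groups $\Gamma$. Each satisfies \eqref{eq:hyp} with $s=1$, Eq.~\eqref{eq:Uansatz}, and property (P). Section~\ref{sec:A4} then shows that the configurations saturating the bound are exactly the embedded $M$-vortices with $|M|\le j$. Their tensions are
\begin{align}
 T=\frac{\pi m_G^2}{j^2e^2}\,|M| .
\end{align}

\subsection{Octahedral group}

Take a single spin-4 field, with $j=4$ and $\sigma=20/3$. Symmetric operators on the spin-2 representation decompose into spins $0$, $2$ and $4$. We may thus regard $\phi$ as a traceless symmetric $5\times5$ matrix $\Phi$, normalized by $\trace\Phi^2=\frac{24}5|\phi|^2$. We choose the quartic potential
\begin{align}
 U=\frac{25}{72}\trace(\Psi^2-1)^2,\qquad\Psi:=\Phi-\frac15 .
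 \label{eq:US4}
\end{align}
Quadratic constraints and potentials of this type are used to describe octahedral frame fields in refs.~\cite{PBS,GMS}.

We show in Appendix~\ref{app:spin4} that the vacuum is the cubic harmonic, so that $\Gamma=S_4$. The same appendix proves \eqref{eq:hyp} by an explicit polynomial identity and verifies \eqref{eq:Uansatz} and (P). Hence the vortices with flux along a fourfold axis and $|M|\le4$ are ground states, with $E=5|M|/12$.

\subsection{Dihedral groups}

Fix $j\ge2$ and $\sigma>0$. Let $\phi=(\varphi,\chi)$, where $\varphi$ has spin $j$ and $\chi$ is a traceless symmetric $3\times3$ matrix with $|\chi|^2=\trace\chi^2$. Define
\begin{align}
 P:=\frac13+\sqrt{\frac{4j}{(2j-1)\sigma}}\;\chi ,
\end{align}
and take the quartic potential
\begin{align}
 U={}&\Bigl(\frac\sigma{2j}\Bigr)^2\Bigl[\frac{3j}{j+1}\tau^2+\frac{2j}{2j-1}|\Lambda_0|^2\Bigr]\nn\\
 &+\trace(P^2-P)^2+\bigl|(P_{ab}X_aX_b+j^2)\varphi\bigr|^2 .
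 \label{eq:UDih}
\end{align}
Since $\frac{j+1}{3j}+\frac23\cdot\frac{2j-1}{2j}=1$, Eq.~\eqref{eq:norm} and the Cauchy--Schwarz inequality show that the bracket is at least $\|\Lambda\|^2$. This is \eqref{eq:hyp}.

As $\trace P=1$, the second line of \eqref{eq:UDih} vanishes exactly when $P$ is the projector onto an axis and $\varphi$ has weights $\pm j$ about it. This is the form \eqref{eq:ansatz} with $\phi_0=(0,\chi)$. On it, $\chi$ contributes $\sigma(1-\frac1{2j})\operatorname{diag}(1,1,0)$ to $S$, and $\varphi$ contributes $\sigma|a|^2\operatorname{diag}(\frac1{2j},\frac1{2j},1)$. Equations \eqref{eq:Lansatz} and \eqref{eq:Uansatz} follow. Equality in \eqref{eq:hyp} forces the second line to vanish, which gives (P).

The vacua have $|a|=1$ and form a single orbit. Their stabilizer consists of the rotations that preserve the unoriented axis and the polynomial $\re(\mathcal X+i\mathcal Y)^j$. It is the dihedral group of order $2j$.

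\section{Discussion}\label{sec:discussion}

We have seen that a mass-charge relation does not require an integer-valued charge. The distance from the identity in $SU(2)$ takes the place of the winding number. This distance grows linearly along a one-parameter subgroup until the subgroup reaches $-1$, which explains why saturation stops at $|M|=j$. In the $A_4$ theory, the order-three vortices with $|M|\ge4$ are linearly stable~\cite{A2} but are not ground states.

The ground-state tension depends on the lift of the holonomy to $SU(2)$. For instance, $D_2$ and $D_5$ correspond to the same Gukov--Witten operator of the infrared $A_4$ gauge theory~\cite{A1}, yet their lowest tensions differ by exactly a factor of two. The bound also applies, slice by slice, to strings that depend on $z$ and on time, because the additional terms in the energy are non-negative.

Several questions remain open. The first is the exact value in \eqref{eq:D6}. The fission observed in ref.~\cite{A3} suggests $8/9$, but we have not proved this. Second, \eqref{eq:A4bound} holds for all mass ratios, but we have identified ground states only at $\kappa=\eta=1$. Third, our construction does not reach the icosahedral group $A_5$. The ansatz \eqref{eq:ansatz} requires $\Gamma$ to contain a rotation of order $j$. Rotations in $A_5$ have order at most five, while its first nontrivial invariant has spin six. Finally, all our statements are classical, and we know of no symmetry that protects the required relations among the couplings.

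\appendix

\section{The spin-3 potential}\label{app:spin3}

We regard $\phi$ as a harmonic cubic polynomial in $(\mathcal X,\mathcal Y,\mathcal Z)$, and let $I_k$ be the average of $\phi^k$ over the unit sphere. Then $|\phi|^2=I_2$. The quartic invariants are spanned by $I_2^2$ and $I_4$, and~\cite{A1}
\begin{align}
 Q=\frac{143}{315}I_4-I_2^2 .
\end{align}
Let $S_0$ be the traceless part of $S$. Both $Q$ and $|S_0|^2$ are quartic invariants that vanish at $\phi=\sqrt{105}\,\mathcal{XYZ}$, the latter by tetrahedral symmetry. They are therefore proportional. For $f_0=\sqrt7\,[\mathcal Z^3-\frac32\mathcal Z(\mathcal X^2+\mathcal Y^2)]$ we have $I_4=1687/715$ and $S=\operatorname{diag}(6,6,0)$. This gives $Q=16/225$ and $|S_0|^2=24$, and hence
\begin{align}
 Q=\frac2{675}|S_0|^2=\frac{32}{675}|\Lambda_0|^2 .
\end{align}
Also, $\trace S=12|\phi|^2$ gives $\tau=1-|\phi|^2$. Substituting these into $U=\kappa^2(|\phi|^2-1)^2+\frac{45\kappa^2}{4\eta^2}Q$ yields \eqref{eq:UA4}.

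For $\phi=\frac{\sqrt5}3bf_0+\frac23\re(a\xi)$, the matrix $\Lambda$ is diagonal. Using $L_1^2+L_2^2=12-L_3^2$, we find
\begin{align}
 \Lambda_{11}=\Lambda_{22}=1-\frac{5b^2+|a|^2}6,\qquad
 \Lambda_{33}=1-|a|^2 .
 \label{eq:Lab}
\end{align}
Setting $b=1$ gives \eqref{eq:Lansatz} and \eqref{eq:Uansatz}.

We can also check that the vacua form one orbit. Suppose that $\Lambda=0$, and take the third axis through a maximum of $\phi$ on the sphere. The components of weight $\pm1$ then vanish, and that of weight $0$ is positive. The condition $\langle\phi,L_+^2\phi\rangle=0$ removes the weights $\pm2$. Equation \eqref{eq:Lab} gives $b=|a|=1$, and a rotation about the axis removes the phase of $a$.

\section{The spin-4 potential}\label{app:spin4}

We use the standard basis $m=2,1,0,-1,-2$ of the spin-2 representation. The spin-4 operators are obtained from $|2\rangle\langle-2|$ by repeated commutators with $L_-$. With $d$ real and $p,q,t,a$ complex, the general matrix $\Psi$ is therefore
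\begin{widetext}
\begin{align}
 \Psi=\begin{pmatrix}
 d&p&\sqrt{3/2}\,q&t&a\\
 \bar p&-1-4d&-\sqrt6\,p&-2q&-t\\
 \sqrt{3/2}\,\bar q&-\sqrt6\,\bar p&1+6d&\sqrt6\,p&\sqrt{3/2}\,q\\
 \bar t&-2\bar q&\sqrt6\,\bar p&-1-4d&-p\\
 \bar a&-\bar t&\sqrt{3/2}\,\bar q&-\bar p&d
 \end{pmatrix}.
\end{align}
We fix the sign of $\Phi$ so that $1+5d$ is a positive multiple of the value of the harmonic polynomial $\phi$ on the third axis. The matrix $Y:=\Psi^2-1$ is Hermitian and obeys $Y_{-m',-m}=(-1)^{m-m'}Y_{mm'}$. Its first row is $(-y_0,-y_1,\sqrt{3/2}\,y_2,-y_3,y_4)$. Its other independent entries are $Y_{11}=w_1$, $Y_{00}=3w_0$, $Y_{10}=-\sqrt{3/2}\,z_1$ and $Y_{1,-1}=2z_2$. Here
\begin{align}
 y_0&=1-d^2-|p|^2-\tfrac32|q|^2-|t|^2-|a|^2, &
 w_1&=8d+16d^2+7|p|^2+4|q|^2+|t|^2,\nn\\
 y_1&=(1+3d)p+3q\bar p+2t\bar q+a\bar t, &
 w_0&=4d+12d^2+4|p|^2+|q|^2,\nn\\
 y_2&=(1+7d)q-2p^2+2t\bar p+a\bar q, &
 z_1&=4dp+3q\bar p+t\bar q,\nn\\
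 y_3&=(1+3d)t-pq+a\bar p, &
 z_2&=2(1+4d)q-3p^2+t\bar p,\nn\\
 y_4&=2da-2pt+\tfrac32q^2 .
\end{align}
In these variables, and with $S_{33}=\frac5{24}\sum(m-m')^2|\Psi_{mm'}|^2$, we have
\begin{align}
 \tfrac12\trace Y^2&=y_0^2+w_1^2+\tfrac92w_0^2+2|y_1|^2+3|y_2|^2+2|y_3|^2+|y_4|^2+3|z_1|^2+4|z_2|^2,\label{eq:trY}\\
 \Lambda_{33}&=1-\tfrac78|p|^2-\tfrac74|q|^2-\tfrac98|t|^2-|a|^2=y_0+\tfrac18(2w_0-w_1).\label{eq:L33}
\end{align}
The cross term in $\Lambda_{33}^2$ is removed by the identity
\begin{align}
 (2w_0-w_1)y_0=\Bigl[|y_1|^2+2|y_2|^2-|y_3|^2-2|y_4|^2-4\re(\bar y_1z_1)-2\re(\bar y_2z_2)+2|z_1|^2\Bigr]
 +(w_1-w_0)\bigl(w_1-\tfrac32w_0\bigr).
 \label{eq:syzygy}
\end{align}
To verify it, expand in $a$. On both sides, the coefficient of $|a|^2$ is $-(2w_0-w_1)=-8d^2-|p|^2+2|q|^2+|t|^2$. The terms linear in $a$ cancel because $ty_1+2qy_2-py_3-4dy_4-2tz_1-qz_2=0$ at $a=0$. Finally, at $a=0$ the square bracket equals
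\begin{align}
 (1-10d-7d^2)|p|^2-(2+16d+14d^2)|q|^2-(1+3d)^2|t|^2
 -4|p|^4-\tfrac92|q|^4-10|pq|^2-2|qt|^2-4|pt|^2 ,
\end{align}
and so does $(2w_0-w_1)y_0-(w_1-w_0)(w_1-\frac32w_0)$. Combining \eqref{eq:trY}--\eqref{eq:syzygy}, we obtain
\begin{align}
 \tfrac12\trace Y^2-\Lambda_{33}^2={}&\tfrac74|y_1|^2+\re(\bar y_1z_1)+\tfrac52|z_1|^2
 +\tfrac52|y_2|^2+\tfrac12\re(\bar y_2z_2)+4|z_2|^2\nn\\
 &+\tfrac94|y_3|^2+\tfrac32|y_4|^2+\tfrac1{64}\bigl(47w_1^2+44w_1w_0+260w_0^2\bigr).
 \label{eq:SOS}
\end{align}
\end{widetext}
The right-hand side is a positive definite quadratic form in $y_1,\dots,y_4,z_1,z_2,w_0,w_1$. We may choose the third axis so that $|\Lambda_{33}|=\|\Lambda\|$. Since $(\sigma/2j)^2=25/36$, this proves \eqref{eq:hyp} with $s=1$ for the potential \eqref{eq:US4}.

The ansatz \eqref{eq:ansatz} is $d=p=q=t=0$. There $\frac12\trace Y^2=(1-|a|^2)^2$, which is \eqref{eq:Uansatz}.

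To find the vacua, let $Y=0$ and take the third axis through a maximum of $\phi$ on the sphere. Then $p=0$ and $d>-1/5$. The equations $z_2=0$, $w_0=0$, $w_1=0$ and $y_0=0$ give, in turn, $q=0$, $d=0$, $t=0$ and $|a|=1$. The vacua thus form one orbit. The components of weights $0$ and $\pm4$ have squared norms $7/12$ and $5/12$. These are the components of the cubic harmonic $\mathcal X^4+\mathcal Y^4+\mathcal Z^4-\frac35(\mathcal X^2+\mathcal Y^2+\mathcal Z^2)^2$ after normalization, and its stabilizer is $S_4$.

It remains to check (P). Suppose that equality holds in \eqref{eq:hyp} with $U>0$, and again take $|\Lambda_{33}|=\|\Lambda\|$. By \eqref{eq:SOS}, $Y$ is a nonzero multiple of the projector onto $m=\pm2$. Since $\Psi$ commutes with $Y$, we have $p=q=t=0$. Then $w_0=w_1=0$ gives $d=0$. Thus $\phi$ has the form \eqref{eq:ansatz}, $\Lambda$ has the form \eqref{eq:Lansatz}, and (P) follows.

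\end{document}
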